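# Convergence of the J-matrix method for short-range potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the J-matrix method of scattering theory converges at every positive energy for short-range potentials. The result holds in both classical bases, and for the oscillator basis it holds in any dimension without spherical symmetry. For the s-wave of a smooth compactly supported potential in the oscillator basis we find the leading term of the error. When this term is nonzero, we show that the poles of the approximate scattering matrix do not converge to the resonances.

## 1. Introduction

In 1974 E. J. Heller and H. A. Yamani [8] proposed computing scattering data in a square-integrable basis in which the free Hamiltonian is tridiagonal. The free Hamiltonian is kept in full, the matrix of the potential is replaced by a finite section, and the resulting model is solved exactly. This is the *J-matrix method*. It has two classical versions, in the oscillator basis and in the Laguerre basis [16], and is widely used in atomic and nuclear physics [2, 3].

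The method rests on the assumption that the scattering matrix of the model tends to the true one as the section grows. This assumption has been supported by numerical tests and heuristic arguments, and the slow convergence seen in practice has led to several modifications [4, 14]. We know of no proof of convergence at a given positive energy. Here we give one.

Let $H_0=-\Delta$ and $H=H_0+V$ in $L^2(\mathbb R^d)$, where $V$ is real and measurable. Writing $\langle x\rangle=(1+|x|^2)^{1/2}$, we assume that
$$|V(x)|\le C\langle x\rangle^{-\rho}\omega(x),\qquad \rho>1,\qquad \omega(x)=1+\sum_{l=1}^{J}|x-y_l|^{-1}, \tag{1.1}$$
with $J=0$ if $d\le2$. Yukawa potentials in $\mathbb R^3$ are thus allowed. Let $\Pi_n$ be the spectral projection of $\Lambda=-\Delta+|x|^2$ for the eigenvalue $2n+d$, and put
$$P_N=\sum_{n<N}\Pi_n,\qquad Q_N=I-P_N,\qquad H_N=H_0+P_NVP_N. \tag{1.2}$$
Any other oscillator length reduces to this one by a dilation. For a central potential, the partial waves of $H_N$ are the usual J-matrix models.

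We show that the scattering matrix of $H_N$ converges to that of $H$ in operator norm, locally uniformly in the energy. For a smooth, compactly supported central potential with $\int_0^\infty V\,dr\ne0$, the error in the s-wave is of exact order $1/N$. In the same case, convergence fails in the lower half-plane of the momentum.

Scattering at a fixed energy is controlled in spaces with weight $\langle x\rangle^{\sigma}$, $\sigma>\frac12$, and the projections $P_N$ are not uniformly bounded there. Already for $d=1$, the norm of $\langle x\rangle^{\sigma}\Pi_n\langle x\rangle^{-\sigma}$ grows like $n^{\sigma/2-1/4}$. Our main estimate shows that uniform boundedness is restored at the cost of one derivative, which the free resolvent gives back.

The closest rigorous results known to us concern bound states [7], continuity of scattering operators in the strong topology [6], and convergence in measure of the related Kohn method [11]. None of them gives information at a prescribed positive energy.

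Section 2 fixes notation and lists the facts from scattering theory that we use. Section 3 contains the exact solution of the s-wave model and the estimates for the truncation. The main result, Theorem 4.1, is stated and proved in Section 4. Appendix A derives the s-wave formulas for complex momenta. Appendix B treats the Laguerre basis, including the Coulomb case.

## 2. Preliminaries

Decreasing $\rho$ if necessary, assume $\rho\le2$ and fix $\sigma\in(\frac12,\frac\rho2)$. Put $p=-i\nabla$ and
$$G=\langle x\rangle^{-\sigma}\langle p\rangle,\qquad \|u\|_*=\|\langle x\rangle^{\sigma}\langle p\rangle^{-1}u\|=\|(G^*)^{-1}u\|.$$
Let $R_0(z)=(H_0-z)^{-1}$, and let $(\Gamma(\lambda)u)(\theta)=2^{-1/2}\lambda^{(d-2)/4}\hat u(\sqrt\lambda\,\theta)$ for $|\theta|=1$. We use the following standard facts [1, 15].

The operators $Z(\lambda)=\Gamma(\lambda)G^*$ and $B(\lambda)=GR_0(\lambda+i0)G^*$ are bounded and norm continuous in $\lambda>0$. Consider a perturbation $G^*AG$ of $H_0$, with $A$ compact and self-adjoint. Wherever $I+AB(\lambda)$ is invertible, the scattering matrix and the perturbed resolvent satisfy
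$$S=I-2\pi i\,Z(I+AB)^{-1}AZ^*,\qquad GR(\lambda+i0)G^*=B(I+AB)^{-1}. \tag{2.1}$$

With $W=|V|^{1/2}$ and $\Theta=\operatorname{sgn}V$, the perturbations $V$ and $P_NVP_N$ correspond to
$$A=Y\Theta Y^*,\quad A_N=Y_N\Theta Y_N^*,\qquad Y=\langle x\rangle^{\sigma}\langle p\rangle^{-1}W,\quad Y_N=\langle x\rangle^{\sigma}\langle p\rangle^{-1}P_NW. \tag{2.2}$$
For $V$ as in (1.1), the operator $I+AB(\lambda)$ is invertible for every $\lambda>0$. This is Agmon's limiting absorption principle [1], combined with the absence of positive eigenvalues [9].

Now let $d=3$ and let $V$ be central. The s-wave is the problem for $H_0=-d^2/dr^2$ in $L^2(0,\infty)$ with the Dirichlet condition. We identify functions with their odd extensions and use the *bilinear* pairing $\langle u,v\rangle=\int_0^\infty uv\,dr$. The oscillator basis is $e_n=\sqrt2\,h_{2n+1}$, $n\ge0$, where $h_m$ are the normalized Hermite functions. We write $u_n=\langle u,e_n\rangle$.

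One has $H_0e_n=(4n+3-r^2)e_n$. On coefficients, $H_0$ acts as the Jacobi matrix
$$(\mathcal Ju)_n=-a_nu_{n-1}+(2n+\tfrac32)u_n-a_{n+1}u_{n+1},\qquad a_n=\sqrt{n(n+\tfrac12)}. \tag{2.3}$$
The s-wave part of $P_{2M}$ is the projection $P$ onto the span of $e_0,\dots,e_{M-1}$, and $Q=I-P$. The s-wave parts of $S(k^2)$ and $S_{2M}(k^2)$ are denoted by
$$\Sigma(k)=e^{2i\delta(k)},\qquad \Sigma_M(k)=e^{2i\delta_M(k)}.$$
If $j(r)=\sin kr$ and $\psi=j-R_0(k^2+i0)V\psi$ is the scattering solution, then
$$\Sigma=1-\frac{2i}{k}\langle j,V\psi\rangle. \tag{2.4}$$
The same formula gives $\Sigma_M$ when $V$ is replaced by $PVP$.

## 3. The truncated potential

Define the entire functions
$$f_n(k)=\frac{\sqrt2\,e^{k^2/2}}{\pi^{1/4}\sqrt{(2n+1)!}}\int_0^\infty t^{2n+1}e^{-t^2/2+i\sqrt2kt}\,dt,\qquad f_n^\pm=f_n(\pm k).$$
Let $\mathsf H$ be the restriction of $PHP$ to the range of $P$, and put $\mathcal G_M=\langle e_{M-1},(\mathsf H-k^2)^{-1}e_{M-1}\rangle$.

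**Proposition 3.1.** *As $n\to\infty$, locally uniformly in $k\in\mathbb C$ and $r\ge0$,*
$$f_n(k)=n^{-1/4}e^{2ik\sqrt n}(1+o(1)),\qquad e_n(r)=(-1)^n\sqrt{\tfrac2\pi}\,n^{-1/4}\big(\sin(2\sqrt n\,r)+o(1)\big). \tag{3.1}$$
*Moreover,*
$$j_n=\frac{f_n^+-f_n^-}{2i},\qquad a_n(f_n^+f_{n-1}^--f_{n-1}^+f_n^-)=2ik\quad(n\ge1). \tag{3.2}$$
*For $k>0$, the matrix of $R_0(k^2+i0)$ has entries $k^{-1}j_{\min(n,m)}f^+_{\max(n,m)}$. Finally,*
$$\Sigma_M(k)=\frac{f^-_{M-1}-a_M\mathcal G_Mf^-_M}{f^+_{M-1}-a_M\mathcal G_Mf^+_M}. \tag{3.3}$$

Formula (3.3) is the basic formula of the method [8, 16]. It continues $\Sigma_M$ meromorphically to $\mathbb C$. Since we need (3.1) for complex $k$, a proof is included in Appendix A.

The next two propositions hold in any dimension. The first is a local smoothing bound for Hermite projections. Its unweighted local form, and the reduction to one dimension used below, are known [5, 13]. Put $U=\omega^{1/2}\langle x\rangle^{-2}$.

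**Proposition 3.2.** *For $n\ge2$,*
$$\|\langle x\rangle^{-1}\Pi_n\|=\|\langle p\rangle^{-1}\Pi_n\|\le Cn^{-1/4},\qquad \|U\Pi_n\|\le Cn^{-1/4}(\log n)^{1/2}.$$

*Proof.* The equality holds because the Fourier transform commutes with $\Pi_n$. Let $u=\sum_{|\alpha|=n}c_\alpha h_\alpha$, where $h_\alpha$ are products of Hermite functions. Split it into orthogonal parts $u^1,\dots,u^d$ so that $\alpha_i\ge n/d$ in every term of $u^i$.

Two distinct multi-indices of the same length differ in some coordinate other than the $i$-th. Hence, for $w\ge0$,
$$\int w(x_i)|u^i|^2dx=\sum_{\alpha\text{ in }u^i}|c_\alpha|^2\int w\,h_{\alpha_i}^2\le\Big(Cn^{-1/2}\int w+\sup_{t^2>n/d}w(t)\Big)\|u^i\|^2. \tag{3.4}$$
Here we used the classical bound $h_m(t)^2\le Cm^{-1/2}$ for $t^2\le m$ [13, Lemma 1.5.1]. Taking $w=\langle t\rangle^{-2}$ proves the first inequality.

For the second, it remains to treat the weight $|x-y|^{-1}$ on the ball $|x-y|<1$, with $y$ fixed and $d\ge3$. For each $i$, this weight is at most
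$$n^{-2}|x-y|^{-2}+\min\big(n^2,|x_i-y_i|^{-1}\big)\mathbf 1_{|x_i-y_i|<1}.$$
By Hardy's inequality, the first term contributes at most $Cn^{-2}\|\nabla u^i\|^2\le Cn^{-1}\|u^i\|^2$. By (3.4), the second contributes at most $Cn^{-1/2}\log n\,\|u^i\|^2$ for large $n$. ∎

**Proposition 3.3.** *There is $\varepsilon>0$ such that $\|Y-Y_N\|\le CN^{-\varepsilon}$. In particular, $Y$ is compact.*

*Proof.* All estimates are first made on bounded compactly supported functions and then extended by density. Multiplication by $x_i$ connects only neighbouring eigenspaces of $\Lambda$. Therefore
$$x_iQ_N-Q_Nx_i=\Pi_{N-1}x_i\Pi_N-\Pi_Nx_i\Pi_{N-1},\qquad \|\Pi_{N-1}x_i\Pi_N\|\le CN^{1/2}.$$
The commutator of $x_i$ with $\langle p\rangle^{-1}$ is a function of $p$ dominated by $\langle p\rangle^{-1}$. Together with Proposition 3.2, this gives
$$\|\langle x\rangle\langle p\rangle^{-1}Q_Nu\|\le C\Big(\|\langle p\rangle^{-1}Q_Nu\|+\sum_i\|\langle p\rangle^{-1}Q_Nx_iu\|+N^{1/4}\big(\|\Pi_Nu\|+\|\Pi_{N-1}u\|\big)\Big). \tag{3.5}$$

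Let $K_N=\langle p\rangle^{-1}Q_N\langle x\rangle^{-1}$. Taking $u=\langle x\rangle^{-1}g$ in (3.5) and using Proposition 3.2 again, we obtain
$$\|\langle x\rangle K_N\|\le C. \tag{3.6}$$
Since also $\|\langle p\rangle K_N\|\le1$, we have $\|\Lambda^{1/2}K_N\|\le C$. The operator $\langle p\rangle^{-1}$ is bounded on the form domain of $\Lambda$, so
$$\|\Lambda^{-1/2}K_N\|\le\|Q_N\Lambda^{-1/2}\|\,\|\Lambda^{1/2}\langle p\rangle^{-1}\Lambda^{-1/2}\|\le CN^{-1/2}.$$
From $\|K_Ng\|^2\le\|\Lambda^{1/2}K_Ng\|\,\|\Lambda^{-1/2}K_Ng\|$ it follows that
$$\|K_N\|\le CN^{-1/4}. \tag{3.7}$$

By the three lines theorem, $\log\|\langle x\rangle^{s}\langle p\rangle^{-1}Q_N\langle x\rangle^{-t}\|$ is convex in $(s,t)$. The norm is at most $1$ at $(0,0)$. It is bounded by (3.6) at $(1,1)$ and by (3.7) at $(0,1)$. Hence
$$\|\langle x\rangle^{\sigma}\langle p\rangle^{-1}Q_N\langle x\rangle^{-\rho/2}\|\le CN^{-(\rho/2-\sigma)/4}. \tag{3.8}$$

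We turn to the singularities of $V$. Conjugating (3.6) by the Fourier transform gives $\|\langle p\rangle K_N^*\|\le C$. By Hardy's inequality,
$$\|\omega^{1/2}u\|^2\le\|\omega u\|\,\|u\|\le C\|\langle p\rangle u\|\,\|u\|.$$
With (3.7), this yields $\|\omega^{1/2}K_N^*\|\le CN^{-1/8}$. Passing to adjoints,
$$\|\langle p\rangle^{-1}Q_NU\|+\sum_i\|\langle p\rangle^{-1}Q_Nx_iU\|\le CN^{-1/8}.$$
Now (3.5) with $u=Ug$ and Proposition 3.2 give $\|\langle x\rangle\langle p\rangle^{-1}Q_NU\|\le C(\log N)^{1/2}$. By Hölder's inequality,
$$\|\langle x\rangle^{\sigma}\langle p\rangle^{-1}Q_NU\|\le C(\log N)^{\sigma/2}N^{-(1-\sigma)/8}. \tag{3.9}$$

By (1.1), $W$ is the product of $\langle x\rangle^{-\rho/2}+U$ and a bounded function. So (3.8) and (3.9) prove the estimate. Each $Y_N$ is bounded and of finite rank, hence $Y$ is compact. ∎

## 4. The scattering matrix in the oscillator basis

Let $S(\lambda)$ and $S_N(\lambda)$ be the scattering matrices of $H$ and $H_N$ relative to $H_0$.

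**Theorem 4.1.**

*(i) Let $V$ satisfy (1.1). There is $\varepsilon>0$ such that, for every compact set $\mathcal I\subset(0,\infty)$ and all large $N$,*
$$\sup_{\lambda\in\mathcal I}\|S_N(\lambda)-S(\lambda)\|\le C_{\mathcal I}N^{-\varepsilon}. \tag{4.1}$$

*In (ii) and (iii), let $V\in C_c^\infty(\mathbb R^3)$ be real and central, and put $v=\int_0^\infty V(r)\,dr$.*

*(ii) As $M\to\infty$, locally uniformly in $k>0$ and modulo $\pi$,*
$$\delta_M(k)-\delta(k)=-\frac{v}{4\pi kM}\sin^2\big(2k\sqrt M+\delta(k)\big)+o\Big(\frac1M\Big). \tag{4.2}$$

*(iii) Suppose $v\ne0$, and let $\mathcal K$ be a compact subset of $\{\operatorname{Im}k<0,\ \operatorname{Re}k\ne0\}$. Then, uniformly on $\mathcal K$,*
$$\Sigma_M(k)=\frac{8\pi ikM}{v}\,e^{-4ik\sqrt M}(1+o(1)). \tag{4.3}$$
*In particular, $\Sigma_M\to0$ on $\mathcal K$, and $\Sigma_M$ has no poles in $\mathcal K$ for large $M$.*

**Remark 4.2.** For a central potential, (4.1) gives convergence of all phase shifts, uniformly in the angular momentum.

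Convergence also holds for smoothed truncations of the kind used in [7]. Replace $P_N$ by a finite sum $\sum_n\tau_n^{(N)}\Pi_n$, where $1\ge\tau_0^{(N)}\ge\tau_1^{(N)}\ge\dots\ge0$ and $\tau_n^{(N)}\to1$ for each $n$. Then $Y_N$ becomes $\sum_{n\ge1}(\tau^{(N)}_{n-1}-\tau^{(N)}_n)Y_n$, which still tends to $Y$.

**Remark 4.3.** By (4.2), the rate is no better than $1/M$ when $v\neq0$, although $V$ is smooth. To leading order, (4.2) and (4.3) are the effect of an additional delta potential of strength $v/(4\pi M)$ at $r=2\sqrt M$.

**Remark 4.4.** The resonances are the poles of $\Sigma$ in the lower half-plane; see [12]. By (iii), no resonance off the imaginary axis is a limit of poles of $\Sigma_M$, even along a subsequence. This concerns the limit $M\to\infty$. It does not exclude a good approximation of a narrow resonance at moderate $M$.

*Proof of Theorem 4.1.* By (2.2) and Proposition 3.3, $\|A_N-A\|\le CN^{-\varepsilon}$. The operators $Z$, $B$ and $(I+AB)^{-1}$ are bounded uniformly on $\mathcal I$. So for large $N$ the operator $I+A_NB$ is invertible on all of $\mathcal I$, and its inverse differs from $(I+AB)^{-1}$ by $O(N^{-\varepsilon})$. Now (2.1) gives (4.1). It also gives
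$$\sup_{\lambda\in\mathcal I}\|G(H_N-\lambda-i0)^{-1}G^*\|\le C. \tag{4.4}$$

In the rest of the proof we work in the s-wave. We treat two cases together, and all estimates are uniform in $k$.

* **Case (a):** $k$ lies in a compact subset of $(0,\infty)$, and $\psi$ is the scattering solution.
* **Case (b):** $k\in\mathcal K$, so that $k^2\notin\mathbb R$, and $\psi=j-(H-k^2)^{-1}Vj$.

In both cases $\psi$ is a smooth odd solution of $(H-k^2)\psi=0$. Thus $V\psi\in C_c^\infty(\mathbb R)$. Its Hermite coefficients decay faster than any power, and $QV\psi=O(M^{-\infty})$ in every Schwartz seminorm.

In case (a), the matrix of $R_0$ from Proposition 3.1 and formula (2.4) give
$$\psi_n=\frac{\Sigma f_n^+-f_n^-}{2i}+O(n^{-\infty})=e^{i\delta}n^{-1/4}\big(\sin(2k\sqrt n+\delta)+o(1)\big). \tag{4.5}$$
In case (b), the function $\psi-j$ is smooth and equals a multiple of $e^{-ikr}$ for large $r$. It is therefore a Schwartz function. Since $f_n^-=O(n^{-\infty})$ on $\mathcal K$,
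$$\psi_n=\frac{f_n^+}{2i}+O(n^{-\infty}). \tag{4.6}$$

Put $\mu=M^{-1/4}e^{2|\operatorname{Im}k|\sqrt M}$. In both cases $\psi_M=O(\mu)$ and $\psi_{M-1}=\psi_M+o(\mu)$. The next lemma describes the error of the truncated expansion of $\psi$ on the support of $V$.

**Lemma 4.5.** *In both cases, uniformly on every interval $[0,L]$,*
$$Q\psi=\tfrac12\psi_Me_M+o(\mu M^{-1/4}).$$

*Proof.* Let $\beta=\psi_{M-1}e_M-\psi_Me_{M-1}$. From (2.3),
$$(H_0-k^2)Q\psi=-QV\psi+a_M\beta. \tag{4.7}$$
By (3.1), $\beta=2\psi_Me_M+o(\mu M^{-1/4})$ on $[0,L]$. So it suffices to show that $y=Q\psi-\beta/4$ is $o(\mu M^{-1/4})$ there.

Using $H_0e_n=(4n+3-r^2)e_n$, we find
$$(H_0-k^2)y=\theta:=-QV\psi+\psi_{M-1}\,q\,e_M-\psi_M(q+1)e_{M-1},$$
where $q(r)=a_M-\frac14(4M+3-r^2-k^2)$. Both $q$ and $q'$ are bounded on $[0,L]$, uniformly in $M$. Since $y(0)=0$,
$$y(r)=c_M\sin kr-\frac1k\int_0^r\sin k(r-t)\,\theta(t)\,dt=c_M\sin kr+o(\mu M^{-1/4}). \tag{4.8}$$
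In the last step we substituted (3.1) and integrated the oscillating terms by parts.

To estimate $c_M$, take $g=\chi\,\overline{\sin kr}$, where $0\le\chi\in C_c^\infty(0,L)$ is not identically zero. Then $g_n=O(n^{-\infty})$, so $\langle\beta,g\rangle=\mu\,O(M^{-\infty})$. In case (a), $\langle Q\psi,g\rangle=\langle\psi,Qg\rangle=O(M^{-\infty})$. In case (b),
$$|\langle Q\psi,g\rangle|\le|\langle\psi,g\rangle|+\sum_{n<M}|\psi_ng_n|=\mu\,O(M^{-\infty}),$$
as one sees by splitting the sum at $M/2$. Finally, $\langle\sin kr,g\rangle$ is bounded away from zero. Pairing (4.8) with $g$ therefore gives $c_M=o(\mu M^{-1/4})$. ∎

We need two consequences of the lemma. By (3.1), $\langle e_M,Ve_M\rangle=(v+o(1))/(\pi\sqrt M)$. Hence
$$\langle Q\psi,VQ\psi\rangle=\frac{v\,\psi_M^2}{4\pi\sqrt M}+o(\mu^2M^{-1/2}). \tag{4.9}$$
Next let $w=PVQ\psi$, so that $\|w\|_*=\|Y_{2M}\Theta WQ\psi\|$. The functions $M^{1/4}\Theta We_M$ tend weakly to zero in $L^2$, and $Y_{2M}$ converges in norm to the compact operator $Y$. The lemma thus gives
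$$\|w\|_*=o(\mu M^{-1/4}). \tag{4.10}$$

We now prove (ii), where $\mu=M^{-1/4}$. Let $\tilde\psi$ and $\tilde R$ be the scattering solution and the outgoing resolvent for the potential $PVP$. Put $D=PVP-V$. Substitute
$$j=\psi+R_0V\psi=\tilde\psi+R_0PVP\tilde\psi$$
into the two versions of (2.4). Since the kernel of $R_0$ is symmetric, we get $\Sigma_M-\Sigma=-\frac{2i}k\langle D\psi,\tilde\psi\rangle$. Subtracting the two expressions for $j$ gives $\tilde\psi=\psi-\tilde RD\psi$. Therefore
$$\Sigma_M-\Sigma=-\frac{2i}k\Big(\langle D\psi,\psi\rangle-\langle D\psi,\tilde RD\psi\rangle\Big). \tag{4.11}$$

Here $D\psi=-QV\psi-w$. By (4.4) and (4.10), the second term in (4.11) is $O(\|D\psi\|_*^2)=o(1/M)$. The first term equals
$$\langle Q\psi,VQ\psi\rangle-2\langle QV\psi,\psi\rangle=\langle Q\psi,VQ\psi\rangle+O(M^{-\infty}).$$
Inserting (4.9) and (4.5), we obtain
$$\frac{\Sigma_M}{\Sigma}=1-\frac{2iv}{4\pi kM}\sin^2(2k\sqrt M+\delta)+o\Big(\frac1M\Big),$$
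which is (4.2).

It remains to prove (iii). In case (b), $|\psi_M|$ is comparable to $\mu$, which grows faster than any power of $M$. Applying $P$ to (4.7) and using $(H-k^2)\psi=0$, we get
$$a_M\psi_Me_{M-1}=(\mathsf H-k^2)P\psi+w.$$
Evaluate the symmetric bilinear form of $(\mathsf H-k^2)^{-1}$ on this vector. The result is
$$a_M^2\psi_M^2\mathcal G_M=a_M\psi_M\psi_{M-1}+\langle P\psi,w\rangle+\langle w,(\mathsf H-k^2)^{-1}w\rangle. \tag{4.12}$$

The middle term equals $\langle V\psi,Q\psi\rangle-\langle Q\psi,VQ\psi\rangle$. By the lemma, $\langle V\psi,Q\psi\rangle=O(\mu)=o(\mu^2M^{-1/2})$.

For the last term, let $u=(\mathsf H-k^2)^{-1}w$. Then
$$\|u'\|^2+\int V|u|^2-k^2\|u\|^2=\langle w,\bar u\rangle.$$
Take the imaginary part and then the real part. Since $|\operatorname{Im}k^2|$ is bounded below on $\mathcal K$, we get $\|\langle p\rangle u\|^2\le C|\langle w,\bar u\rangle|$, and so $\|\langle p\rangle u\|\le C\|w\|_*$. By (4.10), the last term in (4.12) is $o(\mu^2M^{-1/2})$.

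Divide (4.12) by $a_M\psi_M^2$ and use (4.6) and (4.9). This gives
$$\frac{f^+_{M-1}}{f^+_M}-a_M\mathcal G_M=\frac{v+o(1)}{4\pi M^{3/2}}.$$
By (3.1) and (3.2), it follows that
$$\frac{f^-_{M-1}}{f^-_M}-a_M\mathcal G_M=\frac{2ik}{a_Mf_M^+f_M^-}+O(M^{-3/2})=\frac{2ik+o(1)}{\sqrt M}.$$
Substituting both relations into (3.3) yields (4.3). ∎

## 5. Appendix A. Proof of Proposition 3.1

Let
$$g_m=\frac1{\sqrt{m!}}\int_0^\infty t^me^{-t^2/2+i\sqrt2kt}\,dt.$$
For $t=\sqrt m+s$, the ratio of $t^me^{-t^2/2}$ to $(m/e)^{m/2}$ is at most $e^{-s^2/2}$ and tends to $e^{-s^2}$. Dominated convergence and Stirling's formula give the first relation in (3.1).

Integration by parts shows that
$$\sqrt{m+1}\,g_{m+1}-\sqrt m\,g_{m-1}=i\sqrt2k\,g_m+\delta_{m0}.$$
The left side is $\sqrt2$ times the action of $d/dx$ on Hermite coefficients. Applying this relation twice and keeping the odd indices, we get
$$((\mathcal J-k^2)f^\pm)_n=\kappa\,\delta_{n0},\qquad \kappa=2^{-1/2}\pi^{-1/4}e^{k^2/2}.$$
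Thus $(f_n^+-f_n^-)/2i$ and $j_n$ solve the same homogeneous recurrence for all $n\ge0$. At $n=0$ both equal $\sqrt2\,\pi^{1/4}ke^{-k^2/2}$, so they coincide. The $e_n$ are eigenfunctions of the sine transform, namely $e_n(k)=(-1)^n\sqrt{2/\pi}\,j_n$. This gives the second relation in (3.1).

Green's formula gives $a_n(j_nf^+_{n-1}-j_{n-1}f^+_n)=\kappa j_0=k$, which completes (3.2). The matrix $\mathcal J$ is essentially self-adjoint by Carleman's condition, and $f^+\in\ell^2$ for $\operatorname{Im}k>0$. Hence the resolvent has the stated entries for such $k$, and by continuity for $k>0$.

Consequently, the scattering solution for $PVP$ has coefficients
$$c_n=\frac{\Sigma_Mf_n^+-f_n^-}{2i},\qquad n\ge M-1.$$
The first $M$ equations for these coefficients read $(\mathsf H-k^2)\sum_{n<M}c_ne_n=a_Mc_Me_{M-1}$. So $c_{M-1}=a_M\mathcal G_Mc_M$, which is (3.3). ∎

## 6. Appendix B. The scattering matrix in the Laguerre basis

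The second classical version of the method [8, 16] uses
$$H_0=-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}+\frac{\zeta}{r},\qquad \phi_n(r)=r^{\ell+1}e^{-r/2}L_n^{2\ell+1}(r),$$
with $\ell\in\{0,1,\dots\}$, $\zeta\in\mathbb R$ and the regular boundary condition at zero. The $\phi_n$ form an orthogonal basis of $L^2(dr/r)$. In this appendix, $P_N$ is the orthogonal projection in that space onto the span of $\phi_0,\dots,\phi_{N-1}$. The truncated potential is the finite rank operator in $L^2(dr)$ with quadratic form $\int V|P_Nu|^2dr$. Let $\Sigma$ and $\Sigma_N$ be the exact and truncated scattering coefficients relative to $H_0$.

This case is simpler, because no derivative is lost. We use the following special case of Muckenhoupt's mean convergence theorem [10]. For $\alpha\ge0$, let $\mathcal S_N$ be the partial sums of the orthogonal expansion in the functions $r^{\alpha/2}e^{-r/2}L_n^\alpha(r)$. Then, in the norm of $L^2(dr)$ and uniformly in $N$,
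$$\|r^{-b}\mathcal S_Ng\|\le C_b\|r^{-b}g\|,\qquad |b|<\tfrac14. \tag{6.1}$$

**Theorem 6.1.** *Let $V$ be real and $|V(r)|\le C(r^{-\rho_1}+r^{-\rho_2})$, where $1<\rho_1\le\rho_2<\frac32$. Then $\Sigma_N(k)\to\Sigma(k)$ locally uniformly in $k>0$.*

*Proof.* Put $b_i=(\rho_i-1)/2$, $w=r^{-b_1}+r^{-b_2}$ and $\gamma=r^{-1/2}w$. Then $V=m\gamma^2$ with $m$ real and bounded.

By (6.1) with $\alpha=2\ell+1$, the operators $T_N=\gamma P_N\gamma^{-1}=w\mathcal S_Nw^{-1}$ are uniformly bounded. For $g\in C_c(0,\infty)$, the difference $\mathcal S_Ng-g$ tends to zero in $L^2$. It also stays bounded in the norm (6.1) with any $b\in(b_2,\frac14)$. By Hölder's inequality and density, $T_N\to I$ strongly.

Let $F$ and $O$ be the regular and outgoing Coulomb functions. Locally uniformly in $k>0$, they satisfy $|F|\le C\min(1,r)^{\ell+1}$ and $|O|\le C\min(1,r)^{-\ell}$. The outgoing resolvent $R_0$ has kernel $k^{-1}F(r_<)O(r_>)$, and $\int\gamma^2\min(1,r)\,dr<\infty$. Hence $z=\gamma F\in L^2$ and the Hilbert–Schmidt operator $B=\gamma R_0\gamma$ depend continuously on $k$. The analogue of (2.1) is
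$$\Sigma=1-\frac{2i}{k}\langle z,(I+mB)^{-1}mz\rangle. \tag{6.2}$$

We check that $I+mB$ is invertible. Suppose $g+mBg=0$. Then $\langle Bg,\bar g\rangle$ is real, while its imaginary part equals $k^{-1}|\langle z,g\rangle|^2$. So $\langle z,g\rangle=0$. The bounded function $u=R_0\gamma g$ satisfies $\gamma g=-Vu$, and therefore
$$u(r)=-\frac1k\int_r^\infty\big(F(r)O(t)-O(r)F(t)\big)V(t)u(t)\,dt.$$
This is a homogeneous Volterra equation with $V$ integrable at infinity. Thus $u=0$ and $g=0$, and the Fredholm alternative gives invertibility.

The coefficient $\Sigma_N$ is given by (6.2) with $z$ and $B$ replaced by $T_Nz$ and $T_NBT_N^*$. Since $B$ is compact, these converge in norm to $z$ and $B$, uniformly on compact sets of $k>0$. The theorem follows. ∎
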